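\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\Ch}{Ch}

\title{The Price of Testing Decision Makers\\ without Counterfactuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision-maker (DM) repeatedly pulls an arm, an adviser (AD) repeatedly recommends one, and the public sees the realization of the pulled arm only. Each agent wants to be selected by a test that looks for the better informed of the two. \citet{B26} analyzed scoring tests in this model and asked what general tests can achieve, and at what cost in welfare.

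We determine this cost up to a constant factor. Suppose that one agent's additional information is worth $\epsilon$ per period and that the test may err with probability $\delta$. The least total welfare loss, over all tests, is of order $\epsilon^{-k}\log(1/\delta)$, where $k=1$, $2$ or $3$ according to whether the advice comes before, together with, or after the decision.

When neither agent knows all that the other knows, the better decision-maker can be identified if and only if the advice comes first. Finally, we characterize all the comparisons between the agents that can be tested in a fixed environment, and give a one-period formula for the optimal error exponent of each.
\end{abstract}

\section{Introduction}

\emph{``The one who states his case first seems right, until the other comes and examines him.''}

\hspace*{\fill} Proverbs 18:17

\vspace{3mm}

A government is judged by what happened, and an opposition by what might have happened. Voters who wish to compare them see the consequences of only one of the two proposed policies. Both sides also know that they are being compared, and they act accordingly.

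\citet{B26} proposed a model of this situation. In every period a \emph{decision-maker} (DM) pulls one of $n$ arms and an \emph{adviser} (AD) recommends one. Both hold private information about the arms. A \emph{test} sees the decisions, the advice, and the realizations of the pulled arms, and selects one of the agents. Each agent cares only about being selected.

His main results concern \emph{scoring tests}, which average a fixed function of the observations. With simultaneous moves, a scoring test can identify the more informed agent, but with two arms no such test secures more than half of the attainable welfare. With sequential moves, no scoring test identifies that agent. The power of general tests was left open.

A general test can stop experimenting once it has seen enough. The relevant cost is therefore the total welfare sacrificed, and our first question is the following.

\begin{center}
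\emph{How much welfare must the public give up to learn which agent is more informed?}
\end{center}

This question presumes that one agent knows everything the other knows. Rival parties usually know different things, and the public would still like to learn whose decisions would be better. This leads to a broader question.

\begin{center}
\emph{Which comparisons between the two agents can be tested at all?}
\end{center}

\subsection{Main Results}

Call an agent \emph{$\epsilon$-better} if her information, used optimally, yields at least $\epsilon$ more welfare per period than her rival's. Information is \emph{nested} if one agent observes the other's signal. We place no restriction on the form of the test.

\begin{enumerate}
\item With nested information, we find the welfare loss and the number of periods that are necessary and sufficient to identify an $\epsilon$-better agent with error probability $\delta$ (Theorem~\ref{theo:price}). Up to factors that depend only on $n$, they are $\log(1/\delta)$ times the entries of Table~\ref{tab:main}.
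\item With arbitrary information, the same bounds hold when the AD moves first. Under the other two orders no test does better than a coin toss (Theorem~\ref{theo:better}).
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|c}
 & \multicolumn{2}{c|}{Nested information} & Arbitrary information\\
Order of moves & Welfare loss & Periods & \\ \hline
AD first & $\epsilon^{-1}$ & $\epsilon^{-2}$ & same bounds\\
Simultaneous & $\epsilon^{-2}$ & $\epsilon^{-2}$ & impossible\\
DM first & $\epsilon^{-3}$ & $\epsilon^{-3}$ & impossible
\end{tabular}
\caption{The cost of identifying an $\epsilon$-better agent.}\label{tab:main}
\end{table}

The usual political order, in which the opposition comments on decisions already taken, is thus the worst of the three. The best is the one in which the opposition goes on record first. Scoring tests do not reveal this difference, since they fail under both sequential orders.

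Our third result concerns any claim about the agents, such as that the adviser could have raised welfare by ten percent.

\begin{enumerate}
\setcounter{enumi}{2}
\item Two classes of fixed environments can be told apart by a test if and only if every pair of environments, one from each class, can be told apart by the value of some scoring function. The optimal error probability after $T$ periods has an exponential rate that is given exactly by a one-period minimax formula (Theorem~\ref{theo:char}).
\end{enumerate}

\paragraph{\textbf{A high-level view of the proofs.}}
All the negative results rest on \emph{mutual imitation}. Take one environment in which the DM should win and another in which the AD should win. In each, the agent who should lose pretends to be in the other. The evidence that a period supplies is the divergence that survives this pretense. We construct environments in which that evidence is at most a constant times $\epsilon^k$ per unit of welfare lost, whatever the rightful winners do. In the positive results the AD uses his early recommendations to announce a claim, and the DM chooses how to contest it.

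\subsection{Related Literature}

The closest paper is \citet{B26}, whose model we adopt. Our upper bound for simultaneous moves is a quantitative analysis of his scoring test. He also proves two results on general tests. With simultaneous moves, sparse testing and a small lottery reconcile identification with optimal long-run average welfare (his Proposition~3). When the DM moves first, identification is incompatible with optimal decisions in every period (his Proposition~4). We borrow the lottery for Corollary~\ref{cor:eq}, and our imitation lemma is a two-sided, quantitative version of the argument behind the second result.

The literature on expert testing evaluates forecasts rather than decisions; see \citet{Sandroni03} for a single expert, and \citet{AW08} and \citet{KS19} for comparisons of two. \citet{Pomatto21} characterizes the classes of theories under which a strategic forecaster can be tested. Unobserved counterfactuals are central to decision markets \citep{OS10,CKRS14}, where \citet{Hudson24} uses zero-sum competition among forecasters. There a principal chooses the action, while here one of the contestants does. Verification with two competing provers goes back at least to \citet{FK97}, and \citet{CLW25} apply it to learning. Their verifier can query the ground truth, which our test cannot do.

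Theorem~\ref{theo:char} builds on several known ideas. \citet{BHLP20} find the error exponents for testing between two convex sets of distributions against an adaptive adversary, and \citet{Hayashi09} treats adaptively chosen inputs to two channels. Mutual imitation resembles the symmetrizability conditions for adversarial channels; see \citet{MSBDP23}. Its duality with the values of zero-sum games parallels \citet{Peski08} and \citet{GPR22}. The additional feature here is that both hypotheses are composite, and that each agent helps the test under one hypothesis and obstructs it under the other.

Bounding regret through relative entropy is standard since \citet{LR85}. The last step of our cubic lower bound is a projection in the convex order, of the kind studied by \citet{ACJ20}.

\section{Model}\label{sec:model}

There are $n\ge2$ arms. Their realizations $X=(X_1,\dots,X_n)$ lie in a finite set $U\subset[0,1]$ that contains $0$ and $1$. Unless we say otherwise, constants in $O(\cdot)$ depend only on $n$.

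\paragraph{\textbf{Information.}}
An \emph{information structure} $I$ is a joint distribution of $X$ and two signals $y_{DM},y_{AD}\in[l]$, for some finite $l$. The welfare that an agent $AG\in\{DM,AD\}$ could obtain alone is
\[
V_{AG}(I)=\E\Big[\max_{i\in[n]}\E[X_i\mid y_{AG}]\Big].
\]
The DM is \emph{$\epsilon$-better} if $V_{DM}(I)\ge V_{AD}(I)+\epsilon$, and similarly for the AD. The structure is \emph{nested} if one signal determines the other. In a nested structure, an $\epsilon$-better agent is necessarily the one with the finer signal.

\paragraph{\textbf{The repeated environment.}}
An \emph{environment} is a sequence $(I[t])_{t\in\N}$ of structures, with independent draws across periods. The agents know the environment and the test does not. We call an environment nested, or an agent $\epsilon$-better in it, if this is so in every period. A \emph{fixed} environment is a constant sequence, which we identify with its structure.

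In each period the agents see their own signals. The DM chooses an arm $a$ and the AD recommends an arm $b$. The \emph{order of moves} is the same in all periods: AD first, simultaneous, or DM first. A second mover sees the first mover's choice. The \emph{outcome} $o=(a,b,u)$, where $u=X_a$, then becomes public. We write $O=[n]\times[n]\times U$.

\paragraph{\textbf{Tests and incentives.}}
A \emph{test} of length $T\le\infty$ is a Borel map from $O^T$ to $[0,1]$, giving the probability of selecting the DM. It is \emph{deterministic} if its values are $0$ and $1$. Each agent maximizes the probability of being selected. The \emph{loss} of a pair of strategies is
\[
\sum_{t\le T}\big(V_{DM}(I[t])-\E[u_t]\big).
\]

\begin{definition}\label{def:price}
Let $\cD$ and $\cA$ be classes of environments. A test \emph{separates $\cD$ from $\cA$ with error $\delta$} if the following hold.
\begin{itemize}
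\item In every environment of $\cD$, the DM has a strategy that gets her selected with probability at least $1-\delta$ against every strategy of the AD.
\item In every environment of $\cA$, the AD has such a strategy against the DM.
\end{itemize}
It does so \emph{at price $R$} if these strategies of the DM can be chosen to have loss at most $R$ against every strategy of the AD.
\end{definition}

A test \emph{identifies the $\epsilon$-better agent} in a class of environments if it separates those in which the DM is $\epsilon$-better from those in which the AD is.

\begin{remark}
The price is measured in $\cD$ because in $\cA$ the DM has at most $\delta$ to gain from distorting her decisions. Corollary~\ref{cor:eq} gives a guarantee that covers both classes and all equilibria.
\end{remark}

\paragraph{\textbf{One period.}}
A \emph{rule} specifies an agent's mixed action as a function of her current signal and, if she moves second, of her rival's current action. Rules $\sigma$ of the DM and $\tau$ of the AD induce an outcome distribution $F_I(\sigma,\tau)\in\Delta(O)$, which is affine in each rule. For a \emph{scoring function} $s:O\to\R$, let $\val_I(s)$ be the value of the one-period game in which the DM maximizes, and the AD minimizes, the expected score.

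\section{Results}\label{sec:results}

We state the results here, explain them in Section~\ref{sec:intuition}, and prove them in Appendix~\ref{ap:proofs}. Throughout, $k=1$ if the AD moves first, $k=2$ if the moves are simultaneous, and $k=3$ if the DM moves first.

\begin{theorem}\label{theo:price}
For every $n\ge2$ there are constants $c_n,C_n,\epsilon_n>0$ such that the following hold for each order of moves, all $0<\epsilon\le\epsilon_n$, and all $0<\delta\le\frac14$.
\begin{enumerate}
\item[(a)] Some deterministic test of length at most $C_n\epsilon^{-\max\{k,2\}}\log(1/\delta)$ identifies the $\epsilon$-better agent in all nested environments with error $\delta$, at price
\[
C_n\,\epsilon^{-k}\log(1/\delta).
\]
\item[(b)] Every test that identifies the $\epsilon$-better agent in all fixed nested environments with error $\delta$ has length at least $c_n\epsilon^{-\max\{k,2\}}\log(1/\delta)$ and price at least
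\[
c_n\,\epsilon^{-k}\log(1/\delta).
\]
\end{enumerate}
\end{theorem}

Part~(a) allows the environment to change arbitrarily over time, and its bounds do not depend on the number of signals. Part~(b) covers randomized tests and tests of infinite length.

With simultaneous moves, the test in part~(a) is the scoring test of \citet{B26}, stopped at the right time. That test can waste a constant amount of welfare in every period. By part~(b), no other test improves on its price by more than a constant factor. Letting $\delta\to0$ in part~(b) also shows that error-free identification has infinite price under every order of moves.

\subsection{Welfare in Every Equilibrium}

A small lottery turns the guarantee of Theorem~\ref{theo:price} into a property of all equilibria, with a loss that is logarithmic in the horizon.

\begin{corollary}\label{cor:eq}
Let $\epsilon$ and $\delta$ be as in Theorem~\ref{theo:price}, and let $T\ge C'_n\epsilon^{-\max\{k,2\}}\log(T/\delta)$ for a suitable constant $C'_n$. There is a test of length $T$ with the following property. In every nested environment with an $\epsilon$-better agent, every equilibrium selects that agent with probability at least $1-\delta$ and has loss $O(\epsilon^{-k}\log(T/\delta))$.
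\end{corollary}

\subsection{Incomparable Information}

We now drop the assumption of nested information. The test must decide whether the public would do better with the AD in charge.

\begin{theorem}\label{theo:better}
\begin{enumerate}
\item[(a)] If the AD moves first, Theorem~\ref{theo:price}(a) holds for all environments, nested or not.
\item[(b)] Suppose that the moves are simultaneous or that the DM moves first. There are fixed environments $I$ and $J$, with the DM $\frac1{96}$-better in $I$ and the AD $\frac1{96}$-better in $J$, that no test separates with error less than $\frac12$.
\end{enumerate}
\end{theorem}

\subsection{Arbitrary Comparisons}

Let $D(\cdot\|\cdot)$ denote relative entropy, and let
\[
\Ch(P,Q)=\min_{\nu\in\Delta(O)}\max\{D(\nu\|P),D(\nu\|Q)\}
\]
be the Chernoff information. For a structure $I$ in which the DM should win and a structure $J$ in which the AD should win, define
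\begin{equation}\label{eq:rho}
\rho(I,J)=\sup_{\sigma,\tau'}\ \min_{\tau,\sigma'}\ \Ch\big(F_I(\sigma,\tau),F_J(\sigma',\tau')\big).
\end{equation}
The rightful winners choose their rules $\sigma$ and $\tau'$ first. Their rivals then make the two outcome distributions as similar as they can.

The set of structures is a countable union of simplices, so we may speak of its Borel subsets.

\begin{theorem}\label{theo:char}
Fix an order of moves, and let $\cD$ and $\cA$ be nonempty Borel classes of fixed environments.
\begin{enumerate}
\item[(a)] The following are equivalent.
\begin{enumerate}
\item[(i)] Some deterministic test separates $\cD$ from $\cA$ with error $0$.
\item[(ii)] Some test separates them with error less than $\frac12$.
\item[(iii)] $\rho(I,J)>0$ for all $I\in\cD$ and $J\in\cA$.
\item[(iv)] For all $I\in\cD$ and $J\in\cA$, some scoring function $s$ has $\val_I(s)>\val_J(s)$.
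\end{enumerate}
\item[(b)] Let $\delta_T$ be the infimum of the errors with which tests of length $T$ separate $\cD$ from $\cA$. Then
\[
\lim_{T\to\infty}-\frac1T\log\delta_T=\inf_{I\in\cD,\,J\in\cA}\rho(I,J).
\]
\end{enumerate}
\end{theorem}

The scoring function in (iv) may depend on the pair. This freedom is what scoring tests lack. Part~(b) says that the exponent for two classes is that of their hardest pair, even though different pairs call for different experiments.

\section{Intuition Behind the Proofs}\label{sec:intuition}

Fix structures $I$ and $J$. An \emph{imitation} assigns to every rule $\sigma$ of the DM in $I$ and every rule $\tau'$ of the AD in $J$ a rule $\tau$ of the AD in $I$ and a rule $\sigma'$ of the DM in $J$. We call the resulting distributions $P=F_I(\sigma,\tau)$ and $Q=F_J(\sigma',\tau')$ a \emph{matched pair}. Our first lemma reduces the repeated game to a single period, whatever the test.

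\begin{lemma}\label{lem:imit}
Fix an imitation, a strategy of the DM in $I$, and a strategy of the AD in $J$. Their rivals have strategies such that, after every history of outcomes that has positive probability in both plays, the two conditional distributions of the next outcome are a matched pair.
\end{lemma}

\begin{proof}
We define the rivals' strategies by induction on time. Let $h$ be a history of outcomes. The DM's strategy in $I$ prescribes a rule that may also depend on her past signals. Let $\sigma_h$ be the conditional expectation of this rule given $h$. Define $\tau'_h$ in the same way from the play in $J$, choosing arbitrarily when $h$ has probability zero. After $h$, the rivals use the rules that the imitation assigns to $(\sigma_h,\tau'_h)$. These rules depend on $h$ alone, the new draw is independent of the past, and $F_I,F_J$ are affine in each rule. The claim follows.
\end{proof}

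\begin{lemma}\label{lem:price}
Suppose that a test separates $I$ from $J$ with error $\delta$.
\begin{enumerate}
\item[(a)] If some imitation has $P=Q$ for all matched pairs, then $\delta\ge\frac12$.
\item[(b)] Suppose that $\delta\le\frac14$ and that, for some imitation and some $\gamma>0$, all matched pairs satisfy
\[
D(P\|Q)\le\gamma\,\big(V_{DM}(I)-\E_P[u]\big).
\]
Then every strategy that guarantees the DM probability $1-\delta$ in $I$ has loss at least $\log(1/\delta)/(4\gamma)$ against some strategy of the AD.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:imit} to strategies that guarantee $1-\delta$, and let $\PP$ and $\QQ$ be the distributions of the outcome sequence in $I$ and $J$. The DM is selected with probability at least $1-\delta$ under $\PP$ and at most $\delta$ under $\QQ$. In case~(a) we have $\PP=\QQ$, so $\delta\ge\frac12$. In case~(b), the chain rule and the data-processing inequality give
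\[
\gamma\cdot\text{loss}\ \ge\ D(\PP\|\QQ)\ \ge\ (1-2\delta)\log\frac{1-\delta}{\delta}\ \ge\ \frac14\log\frac1\delta.\qedhere
\]
\end{proof}

\paragraph{\textbf{Proof Idea of Theorem~\ref{theo:price}(a).}}
If the AD moves first, the DM can expose him by following his advice. The welfare she loses in this way is itself the evidence against him. She can stop once the shortfall is of order $\epsilon^{-1}\log(1/\delta)$.

If the DM moves first, she cannot follow the advice, so she offers a bet instead. By pulling arm $i$ she asserts that its mean is within $w$ of a threshold $c$. She collects a fee $w$, and the AD picks the side of the bet. A more informed DM with posterior mean $m$ earns at least $(w-|m-c|)^+$. Summed over the thresholds $0,w,2w,\dots,1$, these amounts equal $w$ \emph{for every $m$}. The test thus has a benchmark that does not depend on the environment. A more informed AD pushes her below it. In the hardest case $w$ is of order $\epsilon$, so $\epsilon^{-2}$ bets are needed and only one period in $\epsilon^{-1}$ produces a bet.

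\paragraph{\textbf{Proof Idea of Theorem~\ref{theo:price}(b).}}
For $k=1$ we use two environments that differ only on pulls that lose about $\epsilon$, each of which supplies evidence of order $\epsilon^2$. For $k=2,3$ we add routine periods in which the best arm is obvious. A DM who loses little must be predictable in those periods, and an imitating AD can then use them to forge a record of superior knowledge. Substantial evidence accrues only while the DM loses a constant amount per period. With simultaneous moves it accrues at rate $\epsilon^2$. When the DM moves first, we also add a shock that is common to two arms and known to both agents. The shock is useless for choosing between these arms, but it lets the AD predict the realization of either. This lowers the rate to $\epsilon^3$.

\paragraph{\textbf{Proof Idea of Theorem~\ref{theo:better}.}}
To evaluate advice that she has not heard, the DM must choose arms at random. In $J$ she has information that is useless for decisions but lets her rig this experiment: she agrees with the AD more often when all the arms are bad. His knowledge of which arm is better then looks like knowledge of a common shock, which is what he has in $I$.

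\paragraph{\textbf{Proof Idea of Theorem~\ref{theo:char}.}}
One test can run every rational scoring function on its own infinite set of periods. The DM can keep all the resulting averages at or above the values of the true structure, and the AD can keep them at or below those values. This gives part~(a). For part~(b), each agent announces a finite summary of the environment that she claims to be in. The test then runs the best experiment for that pair of claims.

\section{Discussion}

\subsection{Richer Communication}

\citet{B26} observes that the coarseness of the agents' actions is crucial for his negative results. Ours depend on it less. The proof of Theorem~\ref{theo:price}(b) never uses the number of actions available to the AD, so all three lower bounds remain valid if he may send any message from a finite set.

In Theorem~\ref{theo:better}(b), both agents may attach such messages to their actions. Thus, without nested information, even detailed forecasts from both sides do not reveal the better decision-maker unless the advice precedes the decision.

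\subsection{Future Directions}

We have not optimized the dependence on the number of arms. The tests of Theorem~\ref{theo:price} are given $\epsilon$, and in changing environments the sequential ones use the agents' advance knowledge of the sequence $I[t]$. It would be interesting to find the price when the agents learn each structure only as it arrives. Our tests also rely on the order of the observations, so the power of tests that see only empirical frequencies remains open.

\appendix

\section{Proofs of the Results in Section~\ref{sec:results}}\label{ap:proofs}

\subsection{Proof of Theorem~\ref{theo:price}(a)}\label{ap:upper}

Put $\ell=\log(1/\delta)\ge1$. An agent can \emph{announce} one bit per period by choosing arm~1 or another arm. While the AD announces, the DM is free to decide optimally, so nothing is lost. Each of her own bits loses at most~$1$. The tests below consist of announcements of a preset length, followed by a \emph{block} of $N$ periods. We number the periods of the block $t=1,\dots,N$.

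\subsubsection*{The AD moves first}

This part does not assume nested information. Let $N=\lceil16\ell/\epsilon^2\rceil$ and $h=2\ell/\epsilon$, and write $V_t=V_{DM}(I[t])$. The AD announces bits $v_1,\dots,v_N$. The DM then announces one of two options.
\begin{itemize}
\item \emph{Lead.} She is selected if and only if $\sum_{t\le j}(u_t-v_t)\ge h$ for some $j\le N$.
\item \emph{Follow.} She is selected if and only if, for some $j\le N$, she has followed the advice in all periods $t\le j$ and $\sum_{t\le j}(v_t-u_t)\ge h$.
\end{itemize}

Suppose that the AD is $\epsilon$-better. Since $V_t+\epsilon/2\in[0,1]$, he can choose the bits so that
\[
\Big|\sum_{t\le j}(v_t-V_t-\epsilon/2)\Big|\le1\qquad\text{for all }j.
\]
If the DM leads, he gives constant advice, so $u_t$ has conditional mean at most $V_t$. If she follows, he recommends his best arm $b_t$, whose realization has conditional mean at least $V_t+\epsilon$. For the DM to win, the partial sums of $u_t-V_t-\epsilon/2$ in the first case, or of $V_t+\epsilon/2-X_{b_t}$ in the second, must reach $h-1\ge\ell/\epsilon$. These increments have conditional mean at most $-\epsilon/2$ and lie in intervals of length~$1$. By Hoeffding's lemma, the exponential of $4\epsilon$ times the partial sum is a supermartingale. The maximal inequality bounds her probability of winning by $e^{-4\ell}\le\delta$.

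Suppose that the DM is $\epsilon$-better. Let $\Delta_j=\sum_{t\le j}(V_t-v_t)$ and $\xi=\sqrt{N\ell}\le5\ell/\epsilon$, so that $N\epsilon\ge2(h+\xi)$. If $\Delta_j\ge h+\xi$ for some $j$, she leads and decides optimally. She loses nothing in the block, and by Hoeffding's inequality she fails with probability at most $e^{-2\xi^2/N}\le\delta$.

Otherwise she follows until the period $j^*$ in which she wins, with $j^*=N$ if she never does, and decides optimally afterwards. The recommended arm has conditional mean at most $V_t-\epsilon$. The conditional means of $v_t-X_{b_t}$ therefore sum to at least $N\epsilon-\Delta_N\ge h+\xi$. By the Azuma--Hoeffding inequality she fails with probability at most $\delta$. Her loss in the block is
\[
\E\sum_{t\le j^*}(V_t-u_t)=\E\Big[\Delta_{j^*}+\sum_{t\le j^*}(v_t-u_t)\Big]\le(h+\xi)+(h+1)=O(\ell/\epsilon).
\]
The length of the test is $2N+1$.

\subsubsection*{Simultaneous moves}

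No announcements are needed. We use the scoring function of \citet{B26}, rescaled as
\[
s(a,b,u)=(1+u)\big(n\one\{a=b\}-1\big).
\]
Let $e_i\in[1,2]$ be one plus the more informed agent's posterior mean of $X_i$. If the DM uses the mixed action $\alpha$ and the AD recommends $b$, the expected score is $n\pi_b-\sum_i\pi_i$, where $\pi_i=\alpha_ie_i$. A more informed DM guarantees $0$ by making all the $\pi_i$ equal.

Suppose that the AD is $\epsilon$-better, and fix a rule of the DM. His best reply gives a conditional score of at most $-(\max_i\pi_i-\min_i\pi_i)$. Let $i^*$ minimize $\alpha_i$, so that $i^*$ is a function of the DM's signal. We claim that
\[
\max_i\pi_i-\min_i\pi_i\ \ge\ \frac1{4n}\Big(\max_ie_i-e_{i^*}\Big).
\]
If $\alpha_{i^*}\ge\frac1{4n}$, this follows from $\pi_i-\pi_{i^*}\ge\alpha_{i^*}(e_i-e_{i^*})$. Otherwise the left side is at least $\frac1n-\frac1{2n}$. The right side has expectation at least $(V_{AD}-V_{DM})/(4n)$. By the minimax theorem, the AD can guarantee an expected score of at most $-\epsilon/(4n)$ in every period.

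Select the DM if and only if the total score is at least $-N\epsilon/(8n)$. The scores lie in an interval of length $2n$, so by the Azuma--Hoeffding inequality $N=\lceil128n^4\ell/\epsilon^2\rceil$ gives error $\delta$. The price is at most $N$.

\subsubsection*{The DM moves first}

Let $w_0$ be the power of two in $(\frac\epsilon{4n},\frac\epsilon{2n}]$, and let $N=\lceil10^4\ell/w_0^3\rceil$. For a \emph{width} $w\in\{w_0,2w_0,4w_0,\dots,1\}$ put
\[
q=\tfrac14(w_0/w)^{3/2},\qquad\lambda=wq/48,\qquad h=\ell/\lambda,\qquad M=1/w+1.
\]
Given an arm $i$, a width $w$, and a threshold $c\in\{0,w,\dots,1\}$, define
\[
s_c(a,b,u)=\one\{a=i\}\big(w-\zeta(b)(u-c)\big),
\]
where $\zeta(1)=1$ and $\zeta(b)=-1$ for $b\ne1$. \emph{Schedule} $j\in[M]$ uses the threshold $c=w\cdot((t+j)\bmod M)$ in period $t$. In each period, every threshold is used by exactly one schedule.

The AD announces $i$, $w$, and nonnegative integers $v_1,\dots,v_M$ such that
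\begin{equation}\label{eq:budget}
\sum_{j\in[M]}(v_j+h)\le N(w-8\lambda).
\end{equation}
If his announcement is invalid, he loses. The DM announces a schedule $j$. She is selected if and only if her total score $S$ under that schedule is at least $v_j$. The announcements take $O(w_0^{-1}\log N)=O(N)$ periods, so the length and the price are $O(\ell/\epsilon^3)$. Below we use $|s_c|\le2$ and the inequality $e^x\le1+x+x^2$ for $|x|\le1$.

\emph{The DM is $\epsilon$-better.} Let $m$ be her posterior mean of $X_i$. She pulls arm $i$ exactly when $|m-c|<w$. The AD's action carries no information beyond her signal, so, conditionally on the past,
\[
\E[e^{-\lambda s_c}]\le1-\lambda\,\E\big[(w-|m-c|)^+-4\lambda\one\{|m-c|<w\}\big].
\]
Let $A_j$ be the sum of the last expectation over the block under schedule $j$. Then $\E[e^{-\lambda S}]\le e^{-\lambda A_j}$. For every $m\in[0,1]$ we have $\sum_c(w-|m-c|)^+=w$, and at most two thresholds satisfy $|m-c|<w$. Hence $\sum_jA_j\ge N(w-8\lambda)$. By~\eqref{eq:budget}, she can choose $j$ with $A_j\ge v_j+h$. Markov's inequality then gives $\Pr[S<v_j]\le e^{-\lambda h}=\delta$.

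\emph{The AD is $\epsilon$-better.} Let $m_i$ and $m'_i$ be the posterior means of $X_i$ for the DM and the AD. Put
\[
g_i=\E[(m'_i-m_i)^+\mid y_{DM}]=\E[(m_i-m'_i)^+\mid y_{DM}].
\]
Since $\max_im'_i\le\max_im_i+\sum_i(m'_i-m_i)^+$, we have $\sum_i\E[g_i]\ge\epsilon$ in every period. For a uniformly random period of the block, some arm $i$ therefore has $\E[g_i]\ge\epsilon/n\ge2w_0$. For this arm and this random period, some width satisfies $\Pr[g_i\ge w]\ge q$. Indeed, otherwise
\[
\E[g_i]\le w_0+\sum_{j\ge0}2^jw_0\Pr[g_i\ge2^jw_0]\le w_0+\frac{w_0}4\sum_{j\ge0}2^{-j/2}<2w_0.
\]

The AD announces this $i$ and $w$. In the block he plays $b=1$ exactly when $m'_i\ge c$. Let $d_c=\E[\,|m'_i-c|\mid y_{DM}]$. Jensen's inequality gives $d_c\ge|m_i-c|$. We also have $d_c\ge g_i$, by the first expression for $g_i$ if $c\le m_i$ and by the second if $c\ge m_i$. Whatever the DM does, conditionally on the past,
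\[
\E[e^{\lambda s_c}]\le1+\lambda\,\E\big[(w+4\lambda-d_c)^+\big].
\]
Let $B_j$ be the sum of the last expectation over the block under schedule $j$, so that $\E[e^{\lambda S}]\le e^{\lambda B_j}$. The AD announces $v_j=\lceil B_j+h\rceil$. Under every schedule, $\Pr[S\ge v_j]\le\delta$.

It remains to check~\eqref{eq:budget}. Since $4\lambda\le w$, the term $(w+4\lambda-d_c)^+$ vanishes unless $|m_i-c|<2w$, which holds for at most four thresholds. Thus
\[
\sum_c(w+4\lambda-d_c)^+\le\sum_c(w-d_c)^++16\lambda\le w\one\{g_i<w\}+16\lambda.
\]
It follows that $\sum_jB_j\le N(w-wq+16\lambda)=N(w-32\lambda)$. The left side of~\eqref{eq:budget} exceeds $\sum_jB_j$ by at most $3Mh$, so it suffices that $3Mh\le24N\lambda$. This holds because
\[
\frac{Mh}{8\lambda}\le\frac{576\,\ell}{w^3q^2}=\frac{9216\,\ell}{w_0^3}\le N.
\]
This completes the proof of part~(a). \qed

\subsection{Proof of Theorem~\ref{theo:price}(b)}\label{ap:lower}

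All realizations in this proof and in the proof of Theorem~\ref{theo:better} are $0$ or $1$. An arm has \emph{level} $e\in[-3,3]$ if it yields $1$ with probability $\frac12+\frac e8$. Given their levels, the arms are independent. A \emph{sign} is an independent uniform draw from $\{-1,1\}$. A \emph{common signal} is seen by both agents but not by the test.

Put $\eta=64\epsilon$, and assume that $\epsilon$ is small. For each order of moves we give nested structures $I$ and $J$ in which the DM and the AD, respectively, are better by at least $\eta/8$ in levels, and hence by $\epsilon$ in welfare. Let $r=8(V_{DM}(I)-\E_P[u])$ be the one-period loss in $I$, measured in levels. We construct an imitation for which
\begin{equation}\label{eq:goal}
D(P\|Q)=O(\eta^kr).
\end{equation}
Lemma~\ref{lem:price} then gives the bound on the price. It also gives the bound on the length, because a period loses at most $1$, and at most $\eta$ in the construction for $k=1$.

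To bound the divergence we attach a \emph{label} $\Lambda$ to each period. The label determines $a$. It either determines $b$ or generates it by the same lottery in both environments. Let $e_\Lambda$ and $e'_\Lambda$ be the conditional expected levels of the pulled arm in $I$ and $J$. By data processing, the chain rule, and the bound of relative entropy by the $\chi^2$ divergence,
\begin{equation}\label{eq:label}
D(P\|Q)\le D(\text{law of $\Lambda$ in $I$}\,\|\,\text{law of $\Lambda$ in $J$})+\E_I\big[(e_\Lambda-e'_\Lambda)^2\big].
\end{equation}

\subsubsection*{The AD moves first}

All arms except arm~1 have level $0$. The common signal is a fair coin, and $z,z'$ are signs.
\begin{itemize}
\item In $I$, arm~1 has level $-\eta$ after heads and $\eta z$ after tails. Only the DM sees $z$.
\item In $J$, it has level $\eta z'$ after heads and $\eta$ after tails. Only the AD sees $z'$.
\end{itemize}
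In both, the informed agent is better by $\eta/4$ in levels.

The AD in $I$ draws his own $z'$ and follows $\tau'$. The DM in $J$ draws her own $z$ and follows $\sigma$. The label $(\text{coin},z,z',a,b)$ then has the same law in both environments. The two levels differ only when the DM pulls arm~1 while its level in $I$ is $-\eta$, and then they differ by at most $2\eta$. Each such pull loses $\eta$, so these pulls have probability at most $r/\eta$. By~\eqref{eq:label}, $D(P\|Q)\le4\eta r$.

\subsubsection*{Simultaneous moves}

The common signal is either $Z$ or one of the $3n$ \emph{routine} signals $S_a,H_a,L_a$, for $a\in[n]$.
\begin{itemize}
\item At $S_a$, arm $a+1$ (modulo $n$) has level $-2$ and all other arms have level $-3$.
\item At $H_a$ and $L_a$ the levels are as at $S_a$, except that arm $a$ has level $1$ and $-1$, respectively.
\item At $Z$, a sign $z$ is drawn. Arm~1 has level $\eta z$ and all other arms have level $0$.
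\end{itemize}
In $J$, the signal $Z$ has probability $\frac12$, each routine signal has probability $\frac1{6n}$, and only the AD sees $z$. In $I$, probability $\phi=K\eta$ is moved from $Z$ to each $S_a$, and only the DM sees $z$. The constant $K$ will depend only on $n$. For small $\eta$ the signal $Z$ has probability at least $\frac14$ in both structures, so the informed agent is better by at least $\eta/8$.

Write $Z^+$ and $Z^-$ for the AD's two signals at $Z$ in $J$, and $e^\pm(a)$ for the level of arm $a$ at $Z^\pm$. The AD in $I$ will generate a \emph{report} among the signals that he could have had in $J$, and apply $\tau'$ to it. The label is the pair (report, $a$), where the report in $J$ is his true signal. Let $r_0>0$ be a small constant, to be chosen after $K$.

\emph{Case 1: $r\ge r_0$.} The AD reports routine signals truthfully and tosses a fair coin between $Z^+$ and $Z^-$ at $Z$. The DM in $J$ draws her own $z$ and follows $\sigma$. The probabilities of each report agree up to a factor $1+O(\eta)$, and the laws of $a$ given the report coincide. The levels differ by at most $2\eta$. Both terms of~\eqref{eq:label} are therefore $O(\eta^2)=O(\eta^2r)$.

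\emph{Case 2: $r<r_0$.} Let $x_j(a)$ be the probability that $\sigma$ pulls arm $a$ at the routine signal $j$, and let $e_j(a)$ be the level of that arm. At each routine signal the best arm leads by at least $1$. The DM therefore misses it with probability at most $6nr$.

The AD again tosses a fair coin at $Z$. In addition, for each $j\in\{H_a,L_a:a\in[n]\}$, he reports probability mass $w_j^+$ of signal $j$ as $Z^+$ and mass $w_j^-$ as $Z^-$. Define, in $I$,
\[
\beta_a^\pm=\tfrac12\E\big[(\text{level of arm }a-e^\pm(a))\,\one\{\text{the signal is $Z$ and the DM pulls }a\}\big],
\]
so that $|\beta_a^\pm|\le\eta$. We choose the $4n$ masses so that, for every $a$,
\begin{align}
w_{H_a}^++w_{H_a}^-+w_{L_a}^++w_{L_a}^-&=\phi,\label{eq:s1}\\
\textstyle\sum_j(w_j^+-w_j^-)\,x_j(a)&=0,\label{eq:s2}\\
\textstyle\sum_jw_j^\pm\,x_j(a)\,\big(e_j(a)-e^\pm(a)\big)&=-\beta_a^\pm.\label{eq:s3}
\end{align}
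When $r=\eta=0$, the matrix of this system has one $4\times4$ block for each arm. Its rows are the left side of~\eqref{eq:s1} and
\[
w_{H_a}^++w_{L_a}^+-w_{H_a}^--w_{L_a}^-,\qquad w_{H_a}^+-w_{L_a}^+,\qquad w_{H_a}^--w_{L_a}^-.
\]
This block is invertible, and it maps the constant vector $\phi/4$ to $(\phi,0,0,0)$. The actual matrix is within $O(r+\eta)$ of this one. For small $r_0$ and $\eta$ the system therefore has a solution with
\[
w_j^\pm=\phi/4+O(\eta)+O\big(\phi(r+\eta)\big),
\]
where the constants do not depend on $K$. Choosing $K$ large, and then $r_0$ and $\eta$ small, puts all the masses in $[0,\phi]$.

The AD replaces the mass that he took from $H_a$ and from $L_a$ by reporting equal masses of $S_a$ as $H_a$ and as $L_a$. All remaining routine signals are reported truthfully. By~\eqref{eq:s1}, every routine report now has probability $\frac1{6n}$. By~\eqref{eq:s2}, the reports $Z^+$ and $Z^-$ have the same probability, which must be $\frac14$, and induce the same law of $a$.

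At each common signal, the DM in $J$ uses the law of $a$ given the corresponding report in $I$. She can do so without knowing $z$. The labels then have the same law in both environments.

It remains to compare the levels. They agree at the reports $Z^\pm$ by~\eqref{eq:s3}, and they agree at the reports $S_a$. At the reports $H_a$ and $L_a$ they agree for every arm other than $a$. Each of the labels $(H_a,a)$ and $(L_a,a)$ has probability at least $\frac1{12n}$, of which at most $6nr\phi$ comes from the signal $S_a$. Its two levels thus differ by $O(\eta r)$. Hence $D(P\|Q)=O(\eta^2r^2)$, which proves~\eqref{eq:goal}.

\subsubsection*{The DM moves first}

Arms other than $1$ and $2$ always have level $-3$. Let $\kappa=384\eta^2$, and assume $\eta\le\frac1{384}$, so that $\kappa\le\eta$. There are two kinds of common signal.
\begin{itemize}
\item With probability $\frac12$ the signal is a \emph{shock} $m$, uniform on $\eta\mathbb Z\cap[-\frac12,\frac12]$, and signs $z,z'$ are drawn. In $I$, arms $1$ and $2$ have levels $m+\eta z$ and $m-\eta z$, and only the DM sees $z$. In $J$, they have levels $m+\eta(z+2z')$ and $m-\eta(z+2z')$, both agents see $z$, and only the AD sees $z'$.
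\item With probability $\frac18$ each, it is a \emph{routine} signal $(a,\pm)$ with $a\in\{1,2\}$. Arm $a$ has level $\pm1$ in $I$ and $\pm(1-\kappa)$ in $J$. Arm $3-a$ has level $-2$.
\end{itemize}
Since $\E|z+2z'|=2$, the more informed agent is better by $\eta/2$ in both structures. Each value of the shock has probability at most $\eta$.

The DM has the same signals in $I$ and $J$, and we let $\sigma'=\sigma$. Let $x_{a,\pm}$ be the probability that she pulls $a$ at $(a,\pm)$. Then
\begin{equation}\label{eq:routine}
r\ge\tfrac18\sum_{a,\pm}(1-x_{a,\pm}).
\end{equation}

\emph{Step 1: the pools.} For $a\in\{1,2\}$ let $\omega_a=\frac18\min\{x_{a,+},x_{a,-}\}$. The \emph{pool} $\Pi_a$ consists of all pulls of arm $a$ at shocks, together with mass $\omega_a$ of its pulls at each of $(a,+)$ and $(a,-)$. These masses are selected by an auxiliary lottery. The AD in $I$ conducts this lottery himself after seeing $a$; in $J$ it serves only the analysis.

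Outside the pools, the AD in $I$ draws $b$ from its conditional law in $J$ given the common signal and $a$. The label there is (common signal, $a$, $b$). The levels differ only on the unselected pulls of $a$ at $(a,\pm)$, where they differ by $\kappa$. By~\eqref{eq:routine}, these pulls have probability at most $r$, so they contribute at most $\kappa^2r$ to~\eqref{eq:label}.

Now fix a pool $\Pi=\Pi_a$, and let $W$ be its probability. Let $Y$ be the expected level of arm $a$ in $I$ given the common signal and the DM's action. Let $Y'$ be its level in $J$. The joint law of the common signal, the action and the lottery is the same in both environments, so we may view $Y$ and $Y'$ as defined on one probability space. On $\Pi$ we have $|Y-Y'|\le4\eta$. Moreover $\E[Y;\Pi]=\E[Y';\Pi]$, because $z'$ is independent of the action and the two routine signals enter with equal mass.

\emph{Step 2: comparing $Y$ and $Y'$.} For $c\in\R$ let
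\[
\Delta(c)=\E[(Y'-c)^+-(Y-c)^+;\Pi].
\]
Given a shock $m$ and the action, $Y'$ has mean $Y$, and both lie within $3\eta$ of $m$. Hence only shocks with $|m-c|<3\eta$ contribute to $\Delta(c)$. There are at most six of these, and together they contribute at most $24\eta^2$. There are none if $|c|\ge\frac34$.

The routine signals contribute at most $0$ by convexity, and exactly $-\omega_a\kappa$ if $|c|\le\frac34$. If $r\le\frac1{16}$, then $\omega_a\ge\frac1{16}$ by~\eqref{eq:routine}, so $\omega_a\kappa\ge24\eta^2$. We conclude that $\Delta\le24\eta^2$ always, and that $\Delta\le0$ when $r\le\frac1{16}$.

For $p\in[0,W]$, let $G(p)$ be the maximum of $\E[Y;A]$ over possibly randomized events $A\subset\Pi$ of probability $p$. Define $G'(p)$ from $Y'$ in the same way. The maximum is attained by taking the highest values, so
\[
G(p)=\min_c\big\{cp+\E[(Y-c)^+;\Pi]\big\},
\]
and likewise for $G'$. Thus $G'-G\le\sup_c\Delta(c)$. Also $G'(p)-G(p)\le4\eta\min\{p,W-p\}$, because $|Y-Y'|\le4\eta$ and the totals on $\Pi$ agree. With $\psi(p)=\min\{p,W-p,6\eta\}$, we obtain
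\begin{equation}\label{eq:G}
G'(p)-G(p)\le4\eta\,\psi(p)\,\one\{r>\tfrac1{16}\}.
\end{equation}

\emph{Step 3: the imitation on the pool.} In $J$, let $p_b$ be the probability that $\Pi$ occurs and the AD recommends $b$, and let $\mu'_b$ be the conditional mean of $Y'$ on this event. Discard the recommendations with $p_b=0$. In $I$, consider all the ways in which the AD can split $\Pi$ among the recommendations with the same probabilities $p_b$. The resulting vectors of conditional means of $Y$ form a nonempty compact convex set. He uses a split whose vector $\mu$ minimizes
\[
\|\lambda\|^2=\sum_bp_b\lambda_b^2,\qquad\text{where }\lambda_b=\mu'_b-\mu_b.
\]
With the label $(\Pi,b)$, the pool contributes $\|\lambda\|^2$ to~\eqref{eq:label}, and all labels have the same law in both environments.

Number the recommendations so that $\lambda_1\ge\dots\ge\lambda_B$, and put $t_j=p_1+\dots+p_j$. One feasible split gives the highest values of $Y$ to the first recommendation, the next highest to the second, and so on. Its vector $\tilde\mu$ satisfies $\sum_{b\le j}p_b\tilde\mu_b=G(t_j)$. On the other hand $\sum_{b\le j}p_b\mu'_b\le G'(t_j)$, and the two sums agree for $j=B$. The first-order condition for $\mu$ says that $\sum_bp_b\lambda_b(\tilde\mu_b-\mu_b)\le0$. Summation by parts now gives
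\[
\|\lambda\|^2\le\sum_bp_b\lambda_b(\mu'_b-\tilde\mu_b)\le\sum_{j<B}(\lambda_j-\lambda_{j+1})\big(G'(t_j)-G(t_j)\big).
\]
If $r\le\frac1{16}$, then $\lambda=0$ by~\eqref{eq:G}. In general, let $\lambda(p)=\lambda_j$ for $p\in(t_{j-1},t_j]$, where $t_0=0$. The function $\psi$ vanishes at $0$ and $W$, and its derivative is $\pm1$ on a set of measure at most $12\eta$ and zero elsewhere. By~\eqref{eq:G}, summation by parts, and the Cauchy--Schwarz inequality,
\[
\|\lambda\|^2\le4\eta\sum_{j<B}(\lambda_j-\lambda_{j+1})\psi(t_j)=4\eta\int_0^W\lambda(p)\psi'(p)\,dp\le4\eta\sqrt{12\eta}\,\|\lambda\|.
\]
Hence $\|\lambda\|^2\le192\eta^3$. Adding the two pools to the contribution from Step~1,
\[
D(P\|Q)\le\kappa^2r+384\eta^3\one\{r>\tfrac1{16}\}=O(\eta^3r).
\]
This proves~\eqref{eq:goal} and completes the proof of Theorem~\ref{theo:price}. \qed

\subsection{Proof of Corollary~\ref{cor:eq}}

Let $\beta=\delta/4$. Take the test of Theorem~\ref{theo:price}(a) with error $\beta/T$, and let $R=O(\epsilon^{-k}\log(T/\delta))$ be its price. For a suitable $C'_n$ it fits into periods $2,\dots,T$. Put
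\[
\bar u=\frac1T\sum_{t=2}^Tu_t,\qquad\bar V=\frac1T\sum_{t=2}^TV_{DM}(I[t]).
\]
In period~1 the DM announces whether she \emph{concedes} or \emph{contests}. If she concedes, she is selected with probability $\beta(2+\bar u)$. If she contests, the test is run, and she is selected with probability $(1-\beta)\one\{\text{she wins it}\}+\beta\bar u$. The two continuation games are finite and zero-sum. If their values differ, then in every equilibrium she chooses the one with the higher value. The value of conceding lies in $[2\beta,3\beta]$.

If the AD is $\epsilon$-better, contesting has value at most $\beta/T+\beta<2\beta$. She therefore concedes, and is selected with probability at most $3\beta$. She can guarantee $\beta(2+\bar V)$, so $\E[\bar u]\ge\bar V$ in equilibrium and the loss is at most~$1$.

If the DM is $\epsilon$-better, contesting has value at least $1-2\beta>3\beta$, so she contests. She can guarantee $(1-\beta)(1-\beta/T)+\beta(\bar V-R/T)$, while her equilibrium payoff is at most $1-\beta+\beta\E[\bar u]$. Hence $T(\bar V-\E[\bar u])\le R+1$, and the loss is at most $R+2$. \qed

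\subsection{Proof of Theorem~\ref{theo:better}}

Part~(a) was proved in Appendix~\ref{ap:upper}. For part~(b), let $m,y,z$ be signs.
\begin{itemize}
\item In $I$, arm $a$ has level $m+\frac y6\one\{a=1\}$. The DM sees $y$ and the AD sees $m$.
\item In $J$, arm $a$ has level $m+(\frac y3+\frac z2)\one\{a=1\}$. The DM sees $y$ and the product $mz$, and the AD sees $z$.
\end{itemize}
The product $mz$ is independent of $m$, and it is independent of $z$. In levels, the DM and the AD can therefore obtain $\frac1{12}$ and $0$ in $I$, and $\frac16$ and $\frac14$ in $J$. Both gaps equal $\frac1{96}$ in welfare.

Given $\sigma$, let $x_a=\E[\sigma(a\mid y)]$, let $\bar x=x_1$ be the probability of pulling arm~1, and put $\lambda_a=\frac12x_a(\bar x-\one\{a=1\})$. Then $\sum_a\lambda_a=0$ and $|\lambda_a|\le x_a/2$. Hence
\[
\sigma'(a\mid y,mz)=\tfrac12\sigma(a\mid y)+\tfrac12x_a+\lambda_a\,mz
\]
is a rule of the DM in $J$. The AD in $I$ generates a fictitious signal $z$, equal to $m$ with probability $\frac12+\frac{\bar x}4$ and to $-m$ otherwise. This signal is uniform, and $\E[m\mid z]=\bar xz/2$. He then follows $\tau'$.

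In both environments, the DM chooses $a$ with probability $x_a$ given $z$. The expectation, given $z$, of the level of arm $a$ times the indicator that it is pulled equals
\begin{align*}
&\tfrac12x_a\bar xz+\tfrac16\E[y\sigma(a\mid y)]\one\{a=1\}&&\text{in }I,\\
&\lambda_az+\big(\tfrac16\E[y\sigma(a\mid y)]+\tfrac12x_az\big)\one\{a=1\}&&\text{in }J.
\end{align*}
These are equal by the choice of $\lambda_a$. The realizations are binary, so $(z,a,u)$ has the same law in both environments. Under either order of moves, $\tau'$ draws $b$ as a function of $(z,a)$ only. Thus $P=Q$, and Lemma~\ref{lem:price}(a) applies.

The argument does not use the set from which $b$ is drawn. It also allows the DM to send a message: read $a$ as a pair of an arm and a message, $\one\{a=1\}$ as the indicator that this arm is arm~1, and $\bar x$ as the total probability of arm~1. \qed

\subsection{Proof of Theorem~\ref{theo:char}}

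For rules $\sigma$ in $I$ and $\tau'$ in $J$, the sets
\[
K_I(\sigma)=\{F_I(\sigma,\tau):\tau\text{ a rule}\},\qquad L_J(\tau')=\{F_J(\sigma',\tau'):\sigma'\text{ a rule}\}
\]
are compact and convex. The function $\Ch$ vanishes exactly on the diagonal, and it is continuous as a map into $[0,\infty]$. Indeed, it is lower semicontinuous because $D$ is jointly lower semicontinuous and $\Delta(O)$ is compact. It is upper semicontinuous because $D(\nu\|\cdot)$ is continuous for each fixed $\nu$. In particular, the minimum in~\eqref{eq:rho} is attained.

\subsubsection*{Part (a)}

Clearly (i) implies (ii). If $\rho(I,J)=0$, there is an imitation with $P=Q$ throughout, so (ii) implies (iii) by Lemma~\ref{lem:price}(a). If $\rho(I,J)>0$, then some $K_I(\sigma)$ and $L_J(\tau')$ are disjoint. A linear functional that strictly separates them is a scoring function with $\val_I(s)>\val_J(s)$. Thus (iii) implies (iv).

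Assume (iv). The value is continuous in $s$, so rational scoring functions suffice. Enumerate them as $s_1,s_2,\dots$ and define
\begin{align*}
\mathcal V_{DM}&=\{v\in\R^\N:\text{for some }I\in\cD,\ v_j\ge\val_I(s_j)\text{ for all }j\},\\
\mathcal V_{AD}&=\{v\in\R^\N:\text{for some }J\in\cA,\ v_j\le\val_J(s_j)\text{ for all }j\}.
\end{align*}
These sets are disjoint by (iv). The value is continuous in the structure on each simplex, so they are projections of Borel sets, and hence analytic. Lusin's separation theorem states that, for two disjoint analytic subsets of a Polish space, some Borel set contains the first and is disjoint from the second \citep[Theorem 14.7]{Kechris95}. Let $\mathcal B$ be such a set.

Partition $\N$ into infinite sets $N_1,N_2,\dots$, and let $\hat v_j$ be the lower limit of the average of $s_j$ along $N_j$. Select the DM if and only if $\hat v\in\mathcal B$. In $I\in\cD$, the DM uses an optimal rule for $s_j$ in the periods of $N_j$. By the strong law for bounded martingale differences, almost surely $\hat v_j\ge\val_I(s_j)$ for all $j$, so she is selected. In $J\in\cA$, the AD forces $\hat v\in\mathcal V_{AD}$ in the same way. This proves (i).

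\subsubsection*{Part (b): no test has a larger exponent}

Fix $I\in\cD$ and $J\in\cA$ with $\rho=\rho(I,J)<\infty$, and take an imitation that attains the minimum in~\eqref{eq:rho}. Given a test of length $T$ and error $\delta$, let $\PP$ and $\QQ$ be the plays obtained from Lemma~\ref{lem:imit}, as in the proof of Lemma~\ref{lem:price}. Summing the two error probabilities gives
\begin{equation}\label{eq:overlap}
2\delta\ge\sum_{h\in O^T}\min\{\PP(h),\QQ(h)\}.
\end{equation}

For each matched pair $(P,Q)$ there is a distribution $\nu$ with $D(\nu\|P)\le\rho$ and $D(\nu\|Q)\le\rho$. Fix a small $\gamma>0$, and let $\nu'$ be $\nu$ conditioned on $\{o:\nu(o)\ge\gamma\}$. Each deleted term of either divergence is at least $-\gamma\log(1/\gamma)$. Both divergences of $\nu'$ are therefore at most
\[
\rho_\gamma=\frac{\rho+|O|\gamma\log(1/\gamma)}{1-|O|\gamma}-\log(1-|O|\gamma).
\]
Every positive probability of $\nu'$ is at least $\gamma$, and every term of a divergence is at least $-1/e$. Hence $\log(\nu'/P)$ and $\log(\nu'/Q)$ are bounded on the support of $\nu'$ by a constant that depends only on $\gamma$, $\rho$ and $|O|$.

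Let $\mathbb M$ be the distribution on $O^T$ that draws each outcome from the $\nu'$ of the current matched pair. It reaches only histories that have positive probability in both plays. By the Azuma--Hoeffding inequality, for large $T$ and with $\mathbb M$-probability at least $\frac12$, both $\log(\mathbb M/\PP)$ and $\log(\mathbb M/\QQ)$ are at most $T(\rho_\gamma+\gamma)$. The required size of $T$ does not depend on the test. By~\eqref{eq:overlap}, $\delta\ge\frac14e^{-T(\rho_\gamma+\gamma)}$. Letting $T\to\infty$ and then $\gamma\to0$, we obtain $\limsup_T-\frac1T\log\delta_T\le\rho(I,J)$.

\subsubsection*{Part (b): a test that attains the exponent}

For a compact convex set $K\subset\Delta(O)$, write $D(\nu\|K)=\min_{P\in K}D(\nu\|P)$. Suppose that in each of $N$ periods the conditional law of the outcome lies in $K$. We claim that the empirical distribution $\hat\nu$ satisfies
\begin{equation}\label{eq:types}
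\Pr[\hat\nu=\nu]\le e^{-ND(\nu\|K)}\qquad\text{for every }\nu.
\end{equation}
If $D(\nu\|K)=\infty$, then by convexity some outcome in the support of $\nu$ has probability zero under all of $K$, and the claim holds. Otherwise let $P^*$ be a minimizer. Put $f=\nu/P^*$ on the support of $\nu$ and $f=0$ elsewhere. The first-order condition gives $\E_P[f]\le1$ for all $P\in K$. Thus $\prod_tf(o_t)$ has expectation at most $1$. It equals $e^{ND(\nu\|K)}$ when $\hat\nu=\nu$, which proves~\eqref{eq:types}.

There is nothing to prove if $\inf\rho(I,J)=0$, so take $0<E<E'<\inf\rho(I,J)$. The sets $\{\Ch\le E\}$ and $\{\Ch\ge E'\}$ are compact and disjoint. Hence there is a $\gamma>0$ such that, if $\Ch(P,Q)\ge E'$, then moving each of $P$ and $Q$ by at most $\gamma$ leaves $\Ch$ above $E$.

Cover $\Delta(O)$ by finitely many compact subsets of diameter at most $\gamma$. For a convex set $K$, let $K^+$ be the convex hull of the subsets that meet $K$. It contains $K$ and lies within distance $\gamma$ of $K$, and only finitely many such sets exist. The \emph{list} of $I\in\cD$ is the collection of the sets $K_I(\sigma)^+$ over all $\sigma$. The list of $J\in\cA$ is the collection of the sets $L_J(\tau')^+$. There are finitely many possible lists, so a list can be announced in a number $T_0$ of periods that does not depend on $T$.

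Each agent announces a list. If the DM's list is not that of some $I\in\cD$, she loses. Otherwise, if the AD's list is not that of some $J\in\cA$, he loses. In the remaining case, $\rho(I,J)>E'$ implies that her list contains a set $K$, and his a set $L$, with $\Ch>E$ on $K\times L$. Fix such a pair for each pair of lists. Let $\hat\nu$ be the empirical distribution of the last $N=T-T_0$ outcomes. As in \citet{Hoeffding65}, the test compares a divergence with a threshold: it selects the DM if and only if $D(\hat\nu\|K)\le E$.

The rightful winner announces the true list. She or he then repeats a rule that keeps the conditional law of the outcome in $K$ or in $L$, respectively. In $\cD$, an error requires $D(\hat\nu\|K)>E$. In $\cA$, an error requires $D(\hat\nu\|K)\le E$, which forces $D(\hat\nu\|L)>E$ by the definition of $\Ch$. There are at most $(N+1)^{|O|}$ empirical distributions, so~\eqref{eq:types} gives
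\[
\delta_T\le(N+1)^{|O|}e^{-NE}.
\]
Since $E<\inf\rho(I,J)$ was arbitrary, the proof is complete. \qed

\end{document}
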